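\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Cu}{\mathcal C_{A,B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{On fundamental groups of complements of real curves $A(x)=B(y)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the fundamental group of the complement in $\C^2$ of any irreducible curve $A(x)=B(y)$, where $A$ and $B$ are real polynomials whose critical points are all real. It is a torus knot group if $A-c$ and $B-c$ are proper powers for some constant $c$, and it is infinite cyclic otherwise. In particular, Oka's formula for generic curves of join type holds for every irreducible curve of $\R$-join type. This removes, for irreducible curves, the genericity, arithmetic, and degree restrictions in the theorems of Eyral and Oka.
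\end{abstract}

\maketitle

\section{Introduction}

Plane curves with separated variables
\begin{equation}\label{curve}
\Cu:\ A(x)=B(y),
\end{equation}
also called curves of join type, are a classical source of examples in the topology of algebraic curves. Their singularities are easy to describe: they are the pairs of critical points of the polynomials $A$ and $B$ with the same critical value. The group
$$G_{A,B}=\pi_1(\C^2\setminus \Cu)$$
is much harder to determine. For a nodal projective curve the group of the complement is abelian (\cite{fu}, \cite{de}), and Nori \cite{no} extended this to curves whose self-intersection is large compared with their singularities. However, a curve \eqref{curve} may have many singular points of high multiplicity, and its group need not be abelian. The simplest example is the curve $x^d=y^e$ with $d,e>1$ coprime, whose group is the torus knot group
\begin{equation}\label{knot}
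G(d,e)=\langle \xi,\eta \mid \xi^e=\eta^d\rangle .
\end{equation}
We use this notation also when $d$ or $e$ equals one, in which case $G(d,e)\cong\Z$.

For $c\in\C$, denote by $d_A(c)$ the greatest common divisor of the multiplicities of the roots of $A-c$. Oka \cite{oka} computed $G_{A,B}$ in the \emph{generic} case, where $A$ and $B$ have no common critical value other than zero. For an irreducible curve his result reads
\begin{equation}\label{okaf}
G_{A,B}\cong G\big(d_A(0),d_B(0)\big).
\end{equation}
For a recent study of generic members of more general pencils, see \cite{ce}.

The non-generic case was investigated by Eyral and Oka for curves of \emph{$\R$-join type}, that is, for real polynomials $A$ and $B$ whose roots are all real (see the survey \cite{eos}). In \cite{eo1} they proved \eqref{okaf} for \emph{semi-generic} curves. This means that one of the two polynomials has a root such that its values at the adjacent extrema are regular values of the other polynomial. In \cite{eo2} this assumption is replaced by an arithmetic condition on the multiplicities of the roots, while \cite{eo6} and \cite{eo7} treat curves of degrees six and seven. These papers leave open the question whether \eqref{okaf} holds for \emph{every} irreducible curve of $\R$-join type.

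In this paper we answer this question affirmatively. In fact, we require only the critical points to be real, so that the curve may have arbitrarily complicated singularities over many different critical values.

\begin{theorem}\label{main}
Let $A$ and $B$ be real polynomials of degree at least two whose critical points are all real, and assume that the curve $\Cu$ is irreducible over $\C$. If there exists $c\in\C$ such that $d_A(c)>1$ and $d_B(c)>1$, then $G_{A,B}\cong G(d_A(c),d_B(c))$. Otherwise, $G_{A,B}\cong\Z$.
\end{theorem}

If the roots of $A$ and $B$ are real, then by Rolle's theorem their critical points are real, and $d_A(c),d_B(c)\leq 2$ for $c\neq0$. Since the equalities $d_A(c)=d_B(c)=2$ make the curve reducible, Theorem \ref{main} implies \eqref{okaf} for all irreducible curves of $\R$-join type. Neither hypothesis can be omitted. For a reducible curve the abelianization of $G_{A,B}$ is not cyclic, and for real polynomials with non-real critical points the conclusion already fails in degree six (see Section \ref{ex}).

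The proof in \cite{eo1} applies the Zariski--van Kampen theorem (\cite{za}, \cite{vk}) to the pencil of vertical lines, and uses the fact that a simple vertical tangent identifies two meridians. When critical values of $A$ and $B$ collide, such tangents are absorbed by singular points, and the identifications are replaced by weaker relations. We work instead near infinity, where all the meridians form a single sequence. Each pair of critical points with \emph{different} values gives relations between four partial products of this sequence. When the critical points are real, these relations can be read as a recursion, and its analysis gives the following first step towards Theorem \ref{main}.

\begin{theorem}\label{gen}
Under the assumptions of Theorem \ref{main}, let $x_1$ and $y_1$ be the largest critical points of $A$ and $B$, and let $p$ and $q$ be the local degrees at these points. Then $G_{A,B}$ is generated by $\min(p,q)$ meridians. If $A(x_1)\neq B(y_1)$, then $G_{A,B}$ is cyclic.
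\end{theorem}

The second step shows that, modulo the hypercenter of $G_{A,B}$, the sequence has two periods. Sequences with two periods are a form of the periodicity and conjugacy relations by which Oka \cite{oka} presents his groups. Our relations may be viewed as a non-abelian version of Gabrielov's description \cite{ga} of the vanishing cycles of a direct sum, and the comparison of periods is in the spirit of the theorem of Fine and Wilf \cite{fw}. Neither of these two results is used below.

In Section \ref{pre} we derive the relations and collect their first consequences. Theorem \ref{gen} is proved in Section \ref{pgen}, and Theorem \ref{main} in Section \ref{pmain}, where we also find the group of the projective closure of $\Cu$. Section \ref{ex} contains two examples.

\section{Meridians, critical values, and periodic sequences}\label{pre}

In Sections \ref{pre}--\ref{pmain} the polynomials $A$ and $B$ satisfy the assumptions of Theorem \ref{main} and have degrees $n$ and $m$. Let $x_1\geq\dots\geq x_{n-1}$ and $y_1\geq\dots\geq y_{m-1}$ be the roots of $A'$ and $B'$, repeated according to multiplicity, and set
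$$\alpha(t)=A(x_t),\qquad \beta(s)=B(y_s).$$
In addition, let $\alpha(n)$ and $\beta(m)$ be two distinct symbols which are not numbers. Since $A$ is strictly monotone between adjacent critical points, the equality $\alpha(t)=\alpha(t+1)$ means that $x_t=x_{t+1}$. Thus, the local degrees $p,q\geq2$ from Theorem \ref{gen} are
$$p=\min\{t:\alpha(t)\neq\alpha(1)\},\qquad q=\min\{s:\beta(s)\neq\beta(1)\}.$$

Let $\Pi$ be the set of odd integers if the leading coefficients of $A$ and $B$ have the same sign, and the set of even integers otherwise. For a group $G$ and a sequence $P:\Pi\to G$, we set
$$a(k)=P(k-1)^{-1}P(k+1),\qquad b(k)=P(k+1)P(k-1)^{-1},\qquad k\in\Z\setminus\Pi,$$
and
$$H(t,s)=P(t-s)^{-1}P(t+s)=a(t-s+1)\,a(t-s+3)\cdots a(t+s-1),\qquad t+s\in\Pi.$$
For sequences named $P_i$ we write $a_i$ and $b_i$. In all formulas the variables are assumed to have the parity for which the terms are defined, and \emph{consecutive} terms are terms whose indices differ by two.

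We say that $P$ satisfies the relation $\Rel(t,s)$ if $H(\varepsilon+t,s)=H(\varepsilon-t,s)$, or equivalently
\begin{equation}\label{rel}
P(\varepsilon+t+s)=P(\varepsilon+t-s)\,P(\varepsilon-t-s)^{-1}P(\varepsilon-t+s),
\end{equation}
for $\varepsilon=0$ if $t+s\in\Pi$, and for both $\varepsilon=\pm1$ if $t+s\notin\Pi$. Notice that \eqref{rel} expresses each of its four terms in the form $g_1g_2^{-1}g_3$ through the other three. We call $P$ \emph{admissible} if the following conditions hold:
\begin{enumerate}
\item[(i)] $\Rel(t,s)$ holds whenever $1\leq t\leq n$, $1\leq s\leq m$, and $\alpha(t)\neq\beta(s)$;
\item[(ii)] $P(k_0)=1$ for the element $k_0$ of $\Pi\cap\{0,1\}$, and the elements $P(k)$ with $|k|\leq n+m$ generate $G$;
\item[(iii)] the normal closure of each $a(k)$ is $G$.
\end{enumerate}
These conditions pass to quotients of $G$. They are also preserved if we interchange $A$ and $B$ and replace $P(k)$ by $P(k)^{-1}$. We refer to this operation as \emph{the symmetry}.

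\begin{lemma}\label{geom}
There exists an admissible sequence $P:\Pi\to G_{A,B}$ for which all the elements $a(k)$ are conjugate meridians.
\end{lemma}

\begin{proof}
Let $r(x)$ be a continuous function exceeding the moduli of all roots $y$ of the equation $B(y)=A(x)$. The set of points $(x,y)$ with $y$ real and $y\geq r(x)$ is contractible and disjoint from $\Cu$, and we use it as the base point.

Fix a large $\rho$, and set $x(\tau)=\rho e^{-\pi i\tau/n}$ for $\tau\in\R$. The roots of $B(y)=A(x(\tau))$ are simple and have nearly equal moduli, and their arguments are close to $\pi(k-\tau)/m$, $k\in\Z\setminus\Pi$. Let $a(k)$ be the class of the following loop in the line $x=x(\tau)$. It starts far out on the positive real axis, runs along a large circle through the angle $\pi(k-\tau)/m$, goes inwards to the corresponding root, encircles it clockwise, and returns the same way. By continuity, $a(k)$ does not depend on $\tau$, whence $a(k+2n)=a(k)$. Any $m$ consecutive loops generate the fundamental group of the punctured line. Hence they generate $G_{A,B}$ by the Zariski--van Kampen theorem, which applies because $\Cu$ has no vertical asymptotes. The meridians $a(k)$ are conjugate since $\Cu$ is irreducible. Therefore, the sequence $P$ defined by $P(k_0)=1$ and $P(k+1)=P(k-1)a(k)$ satisfies (ii) and (iii).

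For $1\leq s\leq m$, the element $H(t,s)$ is represented in the line $x=x(t)$ by the clockwise boundary of a large sector $|\arg y|<\pi s/m$. In particular, $H(t,m)$ is represented by a large circle and does not depend on $t$. This gives $\Rel(t,m)$, while $\Rel(n,s)$ follows from $a(k+2n)=a(k)$. It remains to prove (i) for $t<n$ and $s<m$.

Since the critical values of $A$ are real, $A$ maps each component of $\C\setminus A^{-1}(\R)$ conformally onto a half-plane. We call these components \emph{sheets}. The graph $A^{-1}(\R)$ has no vertices off the real line, and by the maximum principle it has no cycles. So it consists of the real line and of arcs $\gamma_{\pm t}$, $1\leq t<n$, where $\gamma_{\pm t}$ goes from $x_t$ to infinity in the direction $e^{\pm\pi it/n}$. Let $J_s$ be the union of the two similar arcs for $B$ with the indices $\pm s$. Then $B(J_s)$ is a real half-line with the endpoint $\beta(s)$. Let $\Omega_s$ be the component of $\C\setminus J_s$ containing the large positive numbers. If $A(x)\notin B(J_s)$, then the clockwise boundary of the intersection of $\Omega_s$ with a large disc, taken in the vertical line through $x$, defines an element $h_s(x)$ of $G_{A,B}$. The function $h_s$ is locally constant. If $j+s\in\Pi$, then $A(x(j))$ is large and nearly opposite in direction to $B(J_s)$, so that
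\begin{equation}\label{half}
h_s\big(x(j\pm\tfrac12)\big)=h_s(x(j))=H(j,s).
\end{equation}

Assume now that $\alpha(t)\neq\beta(s)$, and let $\theta=\pm\frac12$. The points $x(\theta+t)$ and $x(\theta-t)$ lie in sheets adjacent to $\gamma_{-t}$ and $\gamma_t$, and these sheets are mapped onto the same open half-plane $W$. Hence the two points can be joined by a path $\sigma$ through $x_t$ with $A(\sigma)\subset W\cup\{\alpha(t)\}$. Rotate the half-line $B(J_s)$ about $\beta(s)$ through a right angle into the other half-plane, and lift this rotation to a deformation of both halves of $J_s$. The deformation avoids $B^{-1}(W)$ and the large positive numbers, so it does not change $h_s$ at the endpoints of $\sigma$. The rotated half-line is disjoint from $A(\sigma)$, so the deformed loop can be carried along $\sigma$. Thus $h_s(x(\theta+t))=h_s(x(\theta-t))$ for both values of $\theta$, and by \eqref{half} this is $\Rel(t,s)$.
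\end{proof}

The next two lemmas concern an arbitrary admissible sequence.

\begin{lemma}\label{row}
Let $1\leq s\leq m$, $t_0\geq0$, and $t_0+2\leq t_1\leq n$, and let $\alpha(t)\neq\beta(s)$ for $t_0<t<t_1$. Assume that $t_0=0$, or $t_1-t_0\geq3$, or $t_0+s\notin\Pi$. Then there exists $\eta\in G$ such that
\begin{equation}\label{rowrel}
P(t+s)=P(t-s)\,\eta\qquad\text{for}\quad t_0\leq|t|\leq t_1.
\end{equation}
\end{lemma}

\begin{proof}
Consider the pairs $h(t)=(H(t,s),H(-t,s))$, where $t_0\leq t\leq t_1$ and $t+s\in\Pi$. If $t_0<t<t_1$ and $t+s\notin\Pi$, then $\Rel(t,s)$ says that $h(t+1)$ is obtained from $h(t-1)$ by interchanging the entries. So it suffices to find one pair with equal entries. The pair $h(0)$ has this property when it occurs, and so does $h(t)$ for $t_0<t<t_1$, by $\Rel(t,s)$. Each of the three assumptions provides such a pair.
\end{proof}

We call \eqref{rowrel} the relation of \emph{the row $s$ over $(t_0,t_1)$}, and $\eta$ its multiplier. By the symmetry, under the corresponding assumptions we have the relation of \emph{the column $t$ over $(s_0,s_1)$}:
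$$P(s+t)=\xi\,P(s-t)\qquad\text{for}\quad s_0\leq|s|\leq s_1.$$

\begin{lemma}\label{cross}
Assume that the relations of the row $s$ over $(t_0,t_1)$ and of the column $t$ over $(s_0,s_1)$ hold with multipliers $\eta$ and $\xi$, and that $t_0+s=s_0+t=u$. If $u\leq j\leq u+\min(t_1-t_0,s_1-s_0)$, then
\begin{equation}\label{crossrel}
\xi\,P(k-2t)=P(k-2s)\,\eta\qquad\text{for}\quad k=j\quad\text{and}\quad k=2t+2s-j.
\end{equation}
In particular, if $t=t_1$ and $s=s_1$, this equality holds for $u\leq k\leq u+2(t_1-t_0)$.
\end{lemma}

\begin{proof}
For $k=j$ both sides equal $P(j)$. For $k=2t+2s-j$ both sides equal $\xi P(-j)\eta$.
\end{proof}

We say that $t>0$ is a \emph{left period} of a sequence $P$, with multiplier $\xi$, if $P(k+2t)=\xi P(k)$ for all $k$. Such a $\xi$ exists if and only if $a(k+2t)=a(k)$ for all $k$. Similarly, $s>0$ is a \emph{right period}, with multiplier $\eta$, if $P(k+2s)=P(k)\eta$ for all $k$, which amounts to $b(k+2s)=b(k)$. The periods of each kind are closed under positive differences and greatest common divisors. The relation $\Rel(t,s)$ holds as soon as $t$ is a left period or $s$ is a right period. The multipliers satisfy
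\begin{equation}\label{conj}
b(k+2t)=\xi\, b(k)\,\xi^{-1},\qquad a(k+2s)=\eta^{-1}a(k)\,\eta,
\end{equation}
and $\eta$ is the product of any $s$ consecutive elements $a(k)$. Therefore, if $P$ has both periods, then any $\min(t,s)$ consecutive elements $a(k)$ generate a group containing all the others.

\begin{lemma}\label{ext}
Let $N\geq t+s$, and assume that $P(k+2t)=\xi P(k)$ and $P(k+2s)=P(k)\eta$ whenever both indices lie in $[-N,N]$. Then $P$ coincides on $[-N,N]$ with a sequence $P_0$ having the left period $t$ and the right period $s$, with multipliers $\xi$ and $\eta$.
\end{lemma}

\begin{proof}
Extend the restriction of $P$ to $[-N,N]$ by the rule $P_0(k+2t)=\xi P_0(k)$. The function $P_0(k)^{-1}P_0(k+2s)$ is $2t$-periodic and equals $\eta$ on the interval $[-N,N-2s]$, whose length is at least $2t$.
\end{proof}

Suppose that $\alpha(1)=\beta(1)$. Then the row $q$ over $(0,p)$ and the column $p$ over $(0,q)$ give the hypothesis of Lemma \ref{ext} with $t=p$, $s=q$, and $N=p+q$. Thus, in this case,
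\begin{equation}\label{back}
P=P_0\ \text{ on }\ [-p-q,p+q],\qquad P_0(k+2p)=\xi P_0(k),\qquad P_0(k+2q)=P_0(k)\eta
\end{equation}
for some sequence $P_0:\Pi\to G$.

\section{Proof of Theorem \ref{gen}}\label{pgen}

We deduce the theorem from the following statement.

\begin{proposition}\label{p1}
If $P:\Pi\to G$ is admissible, then $G$ is generated by the elements $P(k)$ with $|k|\leq\max(p,q)+1$.
\end{proposition}

\begin{proof}
By the symmetry we may assume that $p\leq q$. Let $\Gamma_N$ be the subgroup generated by the elements $P(k)$ with $|k|\leq N$. Call an integer $N\notin\Pi$ with $q<N\leq n+m$ \emph{matched} if $\alpha(t)=\beta(s)$ for all pairs with $1\leq t\leq n$, $1\leq s\leq m$, and $t+s=N$. By the choice of $\alpha(n)$ and $\beta(m)$, a matched number does not exceed $\min(n,m)$. We will use two observations.
\begin{enumerate}
\item[(a)] If $N$ is not matched, then \eqref{rel} expresses each of $P(N+1)$ and $P(-N-1)$ through three terms with indices in $[-N,N]$.
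\item[(b)] If $N$ is matched, then $\alpha(N+1-q)=\beta(q-1)\neq\beta(q)$. Hence $\Rel(N+1-q,q)$ expresses each of $P(N+1)$ and $P(-N-1)$ through the other one and two terms with indices in $[-N,N]$.
\end{enumerate}

Suppose that $\Gamma_{q+1}\neq G$, and let $u\notin\Pi$ be the largest number for which $\Gamma=\Gamma_u$ differs from $G$. Then $q<u<n+m$. By (a) the number $u$ is matched, and by (b) the group $G$ is generated by $\Gamma$ and $Y=P(-u-1)$. We will show that
\begin{equation}\label{norm}
Y^{-1}\Gamma Y\subseteq\Gamma.
\end{equation}
This gives a contradiction. Indeed, \eqref{norm} implies that the increasing union of the groups $Y^j\Gamma Y^{-j}$, $j\geq0$, is normal in $G$. It contains some $a(k)$, so it equals $G$ by (iii). Thus $Y\in Y^j\Gamma Y^{-j}$ for some $j$, whence $Y\in\Gamma$.

Set $\Delta=\Gamma\cap Y\Gamma Y^{-1}$ and $I=\Pi\cap[-u,u]$. Call $k,k'\in I$ equivalent if $P(k)P(k')^{-1}\in\Delta$. Since $P(k_0)=1$, to prove \eqref{norm} it suffices to show that all elements of $I$ are equivalent. In the situation of Lemma \ref{cross} with our value of $u$, we have $\xi Y=P(2t-u-1)\in\Gamma$. Consequently:
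\begin{enumerate}
\item[(c)] all the indices $k-2t$ in \eqref{crossrel} for which $k-2t$ and $k-2s$ belong to $I$ are equivalent.
\end{enumerate}

Call a maximal interval $t_0<t<t_1$ on which $\alpha$ is constant a \emph{run} of $\alpha$, and similarly for $\beta$. Since $u$ is matched, the runs of $\beta$ and $\alpha$ containing $u-1$ have the form
$$(u-p,\,u-p+L)\quad\text{and}\quad(u-q,\,u-q+M),\qquad L\geq p,\quad M\geq q,$$
and the values on them are $\alpha(1)$ and $\beta(1)$, respectively. If $p=q$, we may assume by the symmetry that $L\leq M$. The first of these runs cannot contain both $q-1$ and $q$, and it cannot contain $q$ if $\alpha(1)=\beta(1)$. Hence
\begin{equation}\label{ulow}
u\geq p+q-1,\qquad\text{and}\qquad u\geq p+q\quad\text{if}\quad\alpha(1)=\beta(1).
\end{equation}

Let $E$ be the equivalence class of $u-2p+1$. We first prove that
\begin{equation}\label{seg}
E\supseteq\Pi\cap[\,2q-u-p,\ u-p+1\,].
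\end{equation}
The integers $t$ with $p\leq t\leq u-q$, if there are any, form a union of runs of $\alpha$. Let $(t_0,t_1)$ be one of them, and set $s_0=u-t_1$ and $s_1=u-t_0$. Since $u$ is matched, Lemma \ref{row} applies to the row $s_1$ over $(t_0,t_1)$ and to the column $t_1$ over $(s_0,s_1)$. By (c), all the indices between $u-2t_1$ and $u-2t_0$ are equivalent. Thus $u-2t-1$ is equivalent to $u-2t+1$ whenever $p\leq t\leq u-q$, and $E$ contains $\Pi\cap[2q-u-1,u-2p+1]$.

Next, apply (c) to the row $q$ over $(u-q,u-q+M)$ and the column $p$ over $(u-p,u-p+L)$. Put $\mu=\min(L,M,2p)\geq p$. For $u<j\leq u+\mu$ the indices $\pm(j-2p)$ and $\pm(j-2q)$ lie in $I$, so all the indices $j-2p$ and $2q-j$ belong to $E$. Hence $E$ contains $\Pi\cap[2q-u-\mu,u-2p+\mu]$. If $L>p$, then also $M>p$, so that $\mu>p$ and \eqref{seg} follows. If $L=p$, we apply (c) to the row $u$ over $(0,p)$ and the column $p$ over $(u-p,u)$. This shows that $E$ contains $\Pi\cap(u-2p,u)$, and \eqref{seg} follows again.

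Set $r=p$ if $\alpha(1)=\beta(1)$, and $r=1$ otherwise. The column $r$ over $(0,q)$ gives
\begin{equation}\label{first}
P(k+2r)=\xi P(k),\qquad -q-r\leq k\leq q-r.
\end{equation}
By \eqref{ulow} and \eqref{seg}, the class $E$ contains $\Pi\cap[q-2p,q+1]$ in the first case, and $\Pi\cap[q-3,q]$ in the second. In both cases this set contains a pair $k,k+2r$ as in \eqref{first}, so that $\xi\in\Delta$, and it meets every class of $\Pi$ modulo $2r$. It follows from \eqref{first} that $E$ contains $\Pi\cap[-q-1,q+1]$.

Finally, assume that $E$ contains $\Pi\cap[-N,N]$, where $N\notin\Pi$ and $q<N<u$. A right coset of $\Delta$ is closed under the operation $g_1g_2^{-1}g_3$. So if $N$ is not matched, then $\pm(N+1)\in E$ by (a). If $N$ is matched, then $N\leq u-p$, since otherwise
$$\alpha(N-u+p)=\alpha(1)\neq\alpha(p)=\beta(u-p).$$
Hence $N+1\in E$ by \eqref{seg}, and $-N-1\in E$ by (b). By induction, $E=I$.
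\end{proof}

Apply the proposition to the sequence from Lemma \ref{geom}, assuming as we may that $p\leq q$. If $\alpha(1)\neq\beta(1)$, then \eqref{first} holds with $r=1$, and $G_{A,B}$ is generated by $\xi$. If $\alpha(1)=\beta(1)$, then by \eqref{back} the group $G_{A,B}$ is generated by the values of $P_0$, and hence by any $\min(p,q)$ consecutive elements $a_0(k)$. For $|k|<p+q$ these are the meridians $a(k)$. \qed

\section{Proof of Theorem \ref{main}}\label{pmain}

In view of Theorem \ref{gen}, the main case is the one where $\alpha(1)=\beta(1)$. Denote this number by $c$, and set
$$T=\{1\leq t\leq n:\alpha(t)\neq c\},\qquad S=\{1\leq s\leq m:\beta(s)\neq c\}.$$
The smallest elements of these sets are $p$ and $q$, and the largest are $n$ and $m$.

\begin{proposition}\label{p2}
Let $\alpha(1)=\beta(1)$, let $P:\Pi\to G$ be admissible, and let $P_0$ be as in \eqref{back}. If the center of $G$ is trivial, then $P=P_0$ on $[-n-m,n+m]$, every $t\in T$ is a left period of $P_0$, and every $s\in S$ is a right period of $P_0$.
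\end{proposition}

\begin{proof}
By Proposition \ref{p1}, the values of $P_0$ generate $G$. Hence so do any $\min(p,q)$ consecutive elements $a_0(k)$.

If $P=P_0$ on $[-N,N]$, then every $s\in S$ with $s\leq N-p$ is a right period of $P_0$. Indeed, the function $t\mapsto P_0(t-s)^{-1}P_0(t+s)$ is $2p$-periodic, and the row $s$ over $(0,p)$ shows that it is constant on $[-p,p]$. Similarly, every $t\in T$ with $t\leq N-q$ is a left period. So only the first assertion needs proof.

Assume that it fails, and let $u\notin\Pi$ be the smallest positive number such that $P\neq P_0$ at $u+1$ or at $-u-1$. Then $p+q\leq u<n+m$, the sequences agree on $[-u,u]$, and $G\neq1$. Let $t+s=u$, where $p\leq t\leq n$ and $q\leq s\leq m$. If $t\in T$ or $s\in S$, then $P_0$ satisfies $\Rel(t,s)$ by the previous paragraph. This relation determines the terms with the indices $\pm(u+1)$, so it fails for $P$, and therefore $\alpha(t)=\beta(s)$. In particular, $t\neq n$ and $s\neq m$. It follows that $u-q<n$ and $u-p<m$, and that
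\begin{equation}\label{match}
t\in T\iff u-t\in S\qquad\text{for}\quad p\leq t\leq u-q.
\end{equation}
We reach a contradiction in five steps.

\smallskip
\noindent\emph{Step 1: $u=p+q$.} Assume that $u>p+q$. By \eqref{match} we have $u-q\in T$, so the element $t_1$ following $p$ in $T$ is at most $u-q$. Moreover, $s_0=u-t_1$ and $s_1=u-p$ are adjacent elements of $S$. The number $\ell=t_1-p=s_1-s_0$ is both a left and a right period of $P_0$. By \eqref{conj}, the product of $\ell$ consecutive elements $a_0(k)$ is central, hence trivial. Thus any $\ell-1$ consecutive elements $a_0(k)$ generate $G$, and $\ell\geq2$.

Let $\xi_1$ and $\eta_1$ be the multipliers of the periods $t_1$ and $s_1$ of $P_0$. Write the multiplier of the column $t_1$ over $(s_0,s_1)$ as $w\xi_1$, and that of the row $s_1$ over $(p,t_1)$ as $\eta_1v$. Lemma \ref{cross} gives $wP_0(k)=P_0(k)v$ for $u<k<u+2\ell$. Hence $v$ commutes with $\ell-1$ consecutive elements $a_0(k)$, and $v=1$. But then the row $s_1$ shows that $P=P_0$ at $\pm(u+1)$, a contradiction.

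\smallskip
From now on $u=p+q$. Let $p+M$ be the element following $p$ in $T$, and $q+L$ the element following $q$ in $S$. By the symmetry, we may assume that
\begin{equation}\label{wlog}
L\leq M,\qquad\text{and}\qquad q\leq p\quad\text{if}\quad L=M.
\end{equation}

\smallskip
\noindent\emph{Step 2: $L\geq2$.} If $L=1$, the row $q+1$ over $(0,p)$ gives $b(k)=b(k-2q-2)$ for $u+2-2p\leq k\leq u$. Since $b_0$ is $2q$-periodic, this means that
$$b(-u)=b_0(u+2-2p)=\dots=b_0(u-2)=b(u).$$
Denote this element by $g$. The $p$ terms $P_0(k)$ with $u-2p<k<u$ lie in one right coset of $\langle g\rangle$. Hence all the terms, including $P_0(k_0)=1$, lie in one right coset of $\langle g,\xi\rangle$, and $G=\langle g,\xi\rangle$. If $M\geq2$, then $\Rel(p+1,q)$ holds, and by \eqref{back} it reads $b(u)=\xi b(-u)\xi^{-1}$. If $M=1$, then $q\leq p$, and
$$\xi g\xi^{-1}=b_0(u+2)=b_0(u+2-2q)=g.$$
In both cases $G$ is abelian, hence trivial, a contradiction.

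\smallskip
\noindent\emph{Step 3: two auxiliary sequences.} Let $\xi'=w\xi$ be the multiplier of the column $p$ over $(q,q+L)$, and $\eta'=\eta v$ that of the row $q$ over $(p,p+M)$. By the choice of $u$, we have $v\neq1$. Set
$$\varphi(k)=P_0(k)^{-1}wP_0(k).$$
Lemma \ref{cross} and \eqref{back} imply that
\begin{equation}\label{phi}
\varphi(k)=v\qquad\text{for}\quad|k-u|\leq\min(L,2p,2q).
\end{equation}
In particular, $w\neq1$. The equality $\varphi(k-1)=\varphi(k+1)$ holds if and only if $a_0(k)$ commutes with $\varphi(k+1)$, and also if and only if $b_0(k)$ commutes with $w$. Since the center is trivial, $\varphi$ cannot take the same value at $\min(p,q)+1$ consecutive indices. Therefore $L\leq\min(p,q)$, and \eqref{phi} holds for $|k-u|\leq L$.

Define sequences $P_1$ and $P_2$ by the conditions
\begin{align*}
P_1&=P_0\ \text{ on }\ (u-2p,u),& P_1(k+2p)&=\xi'P_1(k),\\
P_2&=P_0\ \text{ on }\ (u-2q,u),& P_2(k+2q)&=P_2(k)\eta'.
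\end{align*}
Thus $P_1=wP_0$ on $(u,u+2p)$, and $P_2=P_0v$ on $(u,u+2q)$. We claim that $L$ is a right period of $P_1$, and we prove this using only the inequality $L\leq2p$. The column $p$ over $(q,q+L)$ shows that $P=P_1$ on $(u-2p,u+L]$. Furthermore,
$$P(k-2q)\,\eta=P_1(k)\qquad\text{for}\quad u-L-2p\leq k\leq u-L.$$
For $k>u-2p$ this follows from \eqref{back}. For $k<u-2p$ the same column gives $\xi'P(k-2q)=P_0(k-2q+2p)$, whence $\xi'P(k-2q)\eta=P_1(k+2p)$, as required. Now let $\theta$ be the multiplier of the row $q+L$ over $(0,p)$, and let $\lambda=\eta^{-1}\theta$. Then
$$P_1(k)=P(k)=P(k-2L-2q)\,\theta=P_1(k-2L)\,\lambda\qquad\text{for}\quad u+L-2p\leq k\leq u+L.$$
Since $p$ is a left period of $P_1$, the equality $P_1(k)=P_1(k-2L)\lambda$ holds for all $k$, and the claim follows. By the symmetry, the same argument shows that
\begin{equation}\label{left}
M\ \text{ is a left period of }\ P_2\quad\text{if}\quad M\leq2q.
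\end{equation}

On the interval $(u-2p,u+2p)$ we have $\varphi(k)=P_1(k)^{-1}wP_1(k)$. Hence
\begin{equation}\label{shift}
\varphi(k)=\lambda^{-1}\varphi(k-2L)\,\lambda
\end{equation}
whenever both indices lie in this interval. If $\lambda$ commuted with $v$, then by \eqref{phi} the function $\varphi$ would be constant on the whole interval, which is impossible. Thus $\lambda v\neq v\lambda$. It follows that $L$ is even, since otherwise we could take $k=u+L$ in \eqref{shift}. In particular, $w$ commutes with $b_0(k)$ and with $b_1(k)$ for $|k-u|<L$.

\smallskip
\noindent\emph{Step 4: $L<p$.} Assume that $L=p$, and let $\Lambda$ be the group generated by the elements $b_1(k)$ with $|k-u|<p$. We have just seen that $w$ centralizes $\Lambda$. So does $\xi'$, by \eqref{conj}, because $p$ is both a left and a right period of $P_1$. The $p$ terms $P_0(k)$ with $|k-u|<p$ lie in one right coset of $\langle\Lambda,w\rangle$. As in Step 2, we conclude that $G=\langle\Lambda,w,\xi\rangle=\langle\Lambda,w,\xi'\rangle$. So $\Lambda$ is normal. It contains $b_1(u)=b(u)$, which is conjugate to $a(u)$, and therefore $\Lambda=G$ by (iii). Thus $w$ is central, a contradiction.

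\smallskip
\noindent\emph{Step 5: comparison of periods.} The function $\delta(k)=P_0(k-2L)^{-1}P_0(k)$ is $2p$-periodic. For $u<k<u+2L$ we have $wP_0(k)=P_0(k-2L)\lambda$, so that
$$\delta(k)=\varphi(k-2L)^{-1}\lambda=\lambda\,\varphi(k)^{-1}.$$
Hence on the intervals $(u,u+L)$, $(u+L,u+2L)$, and $(u+2L,u+2p)$ the function $\delta$ takes the three distinct values $\lambda v^{-1}$, $v^{-1}\lambda$, and $\lambda$. Since $\delta(k-1)=\delta(k+1)$ if and only if $b_0(k)=b_0(k-2L)$, we obtain
$$D:=\{k:b_0(k)\neq b_0(k-2L)\}=\{u,\,u+L,\,u+2L\}+2p\Z.$$
As $b_0$ is $2q$-periodic, we have $D+2q=D$ and $L\neq q$, so that $L<q$. A translation which preserves $D$ and is non-trivial modulo $2p$ permutes the three classes cyclically. Hence
\begin{equation}\label{three}
D+j=D,\quad j\notin2p\Z\qquad\Longrightarrow\qquad 2p=3L,\quad j\in L\Z.
\end{equation}

We next observe that $M\leq2L$. Indeed, if $M>2L$, then the rows $q$ and $q+L$ over $(p,p+M)$ give, respectively,
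$$b(u+2L)=b(u+2L-2q)=b_0(u+2L),\qquad b(u+2L)=b(u-2q)=b_0(u),$$
whereas $u+2L\in D$. Thus $M\leq2L<2q$, and by \eqref{left} the set
$$D'=\{k:b_2(k)\neq b_2(k-2L)\}$$
satisfies $D'+2M=D'$.

The sequence $b_2$ is $2q$-periodic and coincides with $b_0$ outside $u+2q\Z$, while $b_2(u)=wb_0(u)=b_1(u)$. Since $b_1$ is $2L$-periodic, we have
$$b_1(u)=b_0(u-2L)=w\,b_0(u+2L)\,w^{-1}.$$
As $w$ commutes with $b_1(u)$, it follows that $b_2(u)=b_0(u-2L)=b_0(u+2L)$. Consequently,
$$D'=D\setminus F,\qquad\text{where}\quad F=\{u,\,u+2L\}+2q\Z\subset D.$$
The set $D'$ contains $u+L$ and is symmetric about this point. So $D'+2p\Z$ is either $D$ or $u+L+2p\Z$, and in the second case $p$ divides $M$. In both cases $D+2M=D$, and hence $F+2M=F$.

Since $u+2M\in F$ and $L\leq M<2q$, either $M=q$ or $M\equiv L\pmod q$. In the second case $M=L$, because $M\leq2L<L+q$. Then $u+4L\in F$, which forces $q=2L$. But \eqref{three} with $j=2L$ gives $2p=3L<2q$, contrary to \eqref{wlog}.

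Thus $M=q$, so that $q$ is both a left and a right period of $P_2$. By \eqref{conj}, the element $\eta'$ commutes with all $a_2(k)$. In particular, it commutes with the $q-1$ consecutive elements $a_0(k)$, $u-2q<k<u$, one of which is $a_0(u-L)$. On the other hand, $v$ does not commute with $a_0(u-L)$, since $\varphi(u-L+1)=v$, while $\varphi(u-L-1)=\lambda v\lambda^{-1}$ by \eqref{shift}. Therefore,
\begin{equation}\label{non}
\eta\,a_0(u-L)\neq a_0(u-L)\,\eta.
\end{equation}
By \eqref{conj}, this implies that $q\neq p$. Since $2L<2q\leq4L<4p$, it follows from \eqref{three} with $j=2q$ that $2p=3L$ and $2q=4L$. So $q-1\geq p$, the element $\eta'$ is central, and $\eta=v^{-1}$. By \eqref{phi}, $\eta$ commutes with $a_0(u)$. Hence it commutes with
$$a_0(u-L)=a_0(u+2p-2q)=\eta\,a_0(u)\,\eta^{-1},$$
in contradiction with \eqref{non}.
\end{proof}

We can now prove the theorem. Let $G=G_{A,B}$. First let $c$ be any complex number, and set $d=d_A(c)$ and $e=d_B(c)$. Then $A-c=U^d$ and $B-c=V^e$ for some complex polynomials $U$ and $V$, and $d$ and $e$ are coprime since $\Cu$ is irreducible. The map $(x,y)\mapsto(U(x),V(y))$ sends the complement of $\Cu$ to the complement of the curve $X^d=Y^e$, and induces a homomorphism
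$$\psi:G\to G(d,e).$$
This homomorphism is surjective. Indeed, choose $x_0$ such that $U(x_0)\neq0$ and no root of the equation $Y^e=U(x_0)^d$ is a critical value of $V$. The group $G(d,e)$ is generated by meridians in the line $X=U(x_0)$ which avoid the critical values of $V$, and each such meridian lifts to a closed loop in the line $x=x_0$. In particular, if $d>1$ and $e>1$ for some $c$, then $G$ is not cyclic. Notice also that $d_A(c)>1$ for at most one value of $c$, because each such value accounts for at least $n/2$ roots of $A'$.

Since $H_1(G)=\Z$, these remarks and Theorem \ref{gen} prove the theorem if $\alpha(1)\neq\beta(1)$. They also show that in the remaining case it suffices to prove that $\psi$ is injective for $c=\alpha(1)=\beta(1)$.

For this $c$ we have $d=\gcd T$ and $e=\gcd S$. Indeed, the gaps of length at least two between adjacent elements of $T\cup\{0\}$ are the multiplicities of the multiple roots of $A-c$. The sum of all gaps is $n$, so the gaps of length one are as many as the simple roots. The same applies to $B$.

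Let $P$ be the sequence from Lemma \ref{geom}. Let $K$ be the normal closure of those elements
$$a(k+2d)\,a(k)^{-1},\qquad b(k+2e)\,b(k)^{-1}$$
which involve only terms $P(j)$ with $|j|\leq n+m$. There are finitely many of them, and $K\subseteq[G,G]$ because all $a(k)$ and $b(k)$ are conjugate. Let $Z$ be the hypercenter of $G$, that is, the union of its transfinite upper central series $(Z_\gamma)$. The center of $G/Z$ is trivial, so Proposition \ref{p2} applied to the image of $P$ shows that $K\subseteq Z$.

The hypercenter of $G(d,e)$ meets its commutator subgroup trivially. This is clear if $G(d,e)$ is cyclic. Otherwise the hypercenter is $\langle\xi^e\rangle$, since the quotient $\Z/e*\Z/d$ has trivial center, and $\langle\xi^e\rangle$ injects into the abelianization. Hence $K\subseteq\ker\psi$. On the other hand, by Lemma \ref{ext} the image of $P$ in $G/K$ coincides on $[-n-m,n+m]$ with a sequence having the left period $d$ and the right period $e$. If $\xi$ and $\eta$ are the multipliers, then the term of this sequence with the index $k_0+2id+2je$ is $\xi^i\eta^j$. Thus $\xi$ and $\eta$ generate $G/K$ and satisfy $\xi^e=\eta^d$, and we obtain surjections
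$$G(d,e)\to G/K\to G(d,e).$$
Torus knot groups are residually finite, hence Hopfian, and have trivial second homology (see e.g.\ \cite{bz}). The Hopf property implies that $K=\ker\psi$. In the five-term exact sequence (see \cite{st})
$$0=H_2(G(d,e))\to K/[G,K]\to H_1(G)\to H_1(G(d,e))\to0$$
the last two groups are infinite cyclic, so $K=[G,K]$.

Assume that $K\neq1$, and let $\gamma$ be the smallest ordinal with $K\subseteq Z_\gamma$. Since $K$ is the normal closure of a finite set, $\gamma$ is a successor. Then $K=[G,K]\subseteq Z_{\gamma-1}$, a contradiction. So $\psi$ is an isomorphism. \qed

\medskip
The group of the projective curve is found as follows. Assume that $m\geq n$. Then the common point of the vertical lines does not lie on the closure of $\Cu$, and $H(t,m)$ is a meridian of the line at infinity. If $G_{A,B}$ is cyclic, this element is the $m$th power of a generator. Otherwise, since $K=1$, it equals $\eta^{m/e}$. Therefore, the fundamental group of the complement of the closure of $\Cu$ in $\C\mathbb P^2$ is, respectively,
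$$\Z/m\qquad\text{or}\qquad\langle\xi,\eta\mid\xi^e=\eta^d,\ \eta^{m/e}=1\rangle .$$

\section{Examples}\label{ex}

Let $A=(3x^5-10x^3+15x)/8$, so that $A'=15(x^2-1)^2/8$ and $A(\pm1)=\pm1$. Let $B$ be the Chebyshev polynomial of degree $m\geq3$, where $m$ is not divisible by $5$. The curve $\Cu$ is irreducible because the degrees are coprime. It has $m-1$ cusps in $\C^2$, distributed over the two critical values $\pm1$. For a curve of $\R$-join type all singular points other than nodes lie over a single value, so $\Cu$ is outside the class considered in \cite{eo1} and \cite{eo2}. Since $d_A(c)=1$ for all $c$, Theorem \ref{main} gives $G_{A,B}\cong\Z$.

Now let
$$A=(x^3-1)^2,\qquad B=1-(y^3-1)^2.$$
These polynomials are real, but each has two non-real critical points. The inequality $d_A(c)>1$ holds only for $c=0$, and $d_B(c)>1$ only for $c=1$. The projective closure of $\Cu$ is smooth at infinity, and its singular points are the six cusps $(\zeta,0)$ and $(0,\zeta)$, where $\zeta^3=1$. Since they are unibranch, the curve is irreducible. However,
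$$A(x)-B(y)=(x^3+y^3-1)^2-2(xy)^3,$$
so $\Cu$ is one of Zariski's sextics with six cusps on a conic \cite{za}. The map $(x,y)\mapsto(x^3+y^3-1,\sqrt[3]2\,xy)$ sends its complement dominantly to the complement of the curve $X^2=Y^3$. Hence $G_{A,B}$ surjects onto a subgroup of finite index in $G(2,3)$ and is not cyclic. Thus, the assumption on the critical points in Theorem \ref{main} cannot be dropped.

\begin{thebibliography}{99}

\bibitem{bz} G. Burde, H. Zieschang, \emph{Knots}, 2nd ed., de Gruyter, Berlin, 2003.

\bibitem{ce} J. I. Cogolludo-Agust\'in, E. Elduque, \emph{The fundamental group of the complement of a generic fiber-type curve}, arXiv:2507.15814.

\bibitem{de} P. Deligne, \emph{Le groupe fondamental du compl\'ement d'une courbe plane n'ayant que des points doubles ordinaires est ab\'elien}, S\'eminaire Bourbaki 1979/80, Exp.\ 543.

\bibitem{eo6} C. Eyral, M. Oka, \emph{Fundamental groups of join-type sextics via dessins d'enfants}, Proc. London Math. Soc. 107 (2013), 76--120.

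\bibitem{eo1} C. Eyral, M. Oka, \emph{On the fundamental groups of non-generic $\R$-join-type curves}, in: Bridging Algebra, Geometry, and Topology, Springer, 2014; arXiv:1307.4837.

\bibitem{eos} C. Eyral, M. Oka, \emph{Fundamental groups of join-type curves --- achievements and perspectives}, Proc. Japan Acad. Ser. A 90 (2014), 43--47.

\bibitem{eo7} C. Eyral, M. Oka, \emph{Classification of the fundamental groups of join-type curves of degree seven}, J. Math. Soc. Japan 67 (2015), 663--698.

\bibitem{eo2} C. Eyral, M. Oka, \emph{On the fundamental groups of non-generic $\R$-join-type curves, II}, J. Math. Soc. Japan 69 (2017), 241--262.

\bibitem{fw} N. J. Fine, H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem{fu} W. Fulton, \emph{On the fundamental group of the complement of a node curve}, Ann. of Math. 111 (1980), 407--409.

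\bibitem{ga} A. M. Gabrielov, \emph{Intersection matrices for certain singularities}, Funct. Anal. Appl. 7 (1973), 182--193.

\bibitem{vk} E. R. van Kampen, \emph{On the fundamental group of an algebraic curve}, Amer. J. Math. 55 (1933), 255--260.

\bibitem{no} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

\bibitem{oka} M. Oka, \emph{On the fundamental group of the complement of certain plane curves}, J. Math. Soc. Japan 30 (1978), 579--597.

\bibitem{st} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

\bibitem{za} O. Zariski, \emph{On the problem of existence of algebraic functions of two variables possessing a given branch curve}, Amer. J. Math. 51 (1929), 305--328.

\end{thebibliography}

\end{document}
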